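# On the fibres of the Barth morphism

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. For $n\ge 2$, the moduli space $M_n$ of semistable rank 2 sheaves on $\mathbb P_2$ with $c_1=0$, $c_2=n$ is an irreducible projective variety of dimension $4n-3$. The stable vector bundles form a smooth dense open subset $U_n$. For $F\in M_n$, the determinant of the multiplication map
$$H^1(F(-2))\otimes\mathcal O_{\mathbb P_2^*}(-1)\longrightarrow H^1(F(-1))\otimes\mathcal O_{\mathbb P_2^*}\tag{1.1}$$
defines a curve $\beta_F$ of degree $n$, the curve of jumping lines of $F$. This gives the Barth morphism $\beta:M_n\to\mathcal C_n$ to the projective space of curves of degree $n$. It contracts the divisor $M_n\setminus U_n$ onto a variety of dimension $4n-5$ [7, §10].

Let $N_n\subset U_n$ be the set of bundles $F$ for which the scheme $\beta^{-1}(\beta_F)$ is not the reduced point $F$. Thus $F\in N_n$ if another point of $M_n$ has the same curve, or if $d_F\beta$ is not injective. As $\beta$ is proper, $N_n$ is closed in $U_n$ and $\beta$ embeds $U_n\setminus N_n$.

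Le Potier and Tikhomirov [7] proved that $\beta$ is generically injective for $n\ge4$. Equivalently, $N_n$ has codimension at least 1. We show that this codimension grows linearly with $n$.

**Theorem 1.1.** — *For $n\ge4$, the set $N_n$ has codimension at least $n-3$ in $U_n$. In other words, $\dim N_n\le 3n$.*

Since $\dim\mathcal C_n$ grows quadratically, one might hope that for large $n$ a bundle with integral curve is always determined by that curve. This is false in every degree.

**Theorem 1.2.** — *For $n\ge4$, there is a $(2n+3)$-dimensional family of integral curves of degree $n$, each of which is the curve of jumping lines of at least $n$ pairwise non-isomorphic stable bundles. Moreover $\dim N_4=12$ and $\dim N_5\ge14$.*

The codimension of $N_n$ therefore lies between $n-3$ and $2n-6$, and Theorem 1.1 is sharp for $n=4$. We have not determined the exact value for $n\ge5$. Nor do we know whether $\beta$ is injective over the smooth curves for large $n$.

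Let $\mathcal D=\beta^*\mathcal O(1)$ be the Donaldson line bundle.

**Corollary 1.3.** — *Let $Z\subset M_n$ be an irreducible closed subvariety of dimension $d>3n$ which meets $U_n$. Then $\beta|_Z$ is birational onto its image, and $\deg\beta(Z)=\int_Zc_1(\mathcal D)^d$.*

For $n\ge5$ this applies to the variety of Hulsbergen sheaves, those with $H^0(F(1))\ne0$, which has dimension $3n+2$. Generic injectivity on that variety was asked about in [3], [13] and [7]; see also [8]. The corollary does not cover Toma's theorem [13] on Poncelet sheaves, which depend on only $2n+5$ parameters.

**Corollary 1.4.** — *For $n\ge5$, the variety $\beta(M_n)$ is smooth in codimension one but not normal. In particular it is not Cohen–Macaulay.*

The earlier work on special fibres that we know of concerns $n=4$. Quartics coming from several bundles appear in [1], [7, §9.3] and [9]. Ottaviani and Sernesi [11] showed that the Lüroth hypersurface $\beta(M_4)$ is not normal, hence singular in codimension one, so the value of $\dim N_4$ is essentially theirs. Other proofs of generic injectivity for $n=4$ are Morley's, reconstructed in [10], and a computer-aided one [9].

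Our proof uses Barth's description of bundles by pairs of symmetric matrices [1]. When the curve is reduced, one of the matrices can be taken diagonal. The resulting coordinates are also those of the Gibbons–Hermsen system [5], [2]. We let the last row of the commutator tend to zero, which amounts to approaching a sheaf with a singular point. The idea of an induction through such sheaves comes from [7], where a general point of the boundary is studied. Here we specialise each component of the double and ramification loci to its normal cone, and show that the dimension grows by at most 3 at each step. The induction starts at $n=2$ and does not use the theorem of [7].

The paper is organised as follows. Section 2 restates the problem in terms of matrices. Section 3 introduces the specialisation. Sections 4 and 5 contain the lemmas needed for the induction, which is carried out in Section 6. Non-reduced curves are treated in Section 7. Section 8 completes the proofs.

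## 2. Bundles and pairs of symmetric matrices

### 2.1. Known results

Choose coordinates $(\lambda:\mu:t)$ on $\mathbb P_2^*$. Let $X_n$ be the variety of pairs $(A,B)$ of symmetric $n\times n$ matrices which have no common eigenvector and whose commutator has rank 2.

**Theorem 2.1** (Barth [1]). — *There is a morphism $X_n\to U_n$ whose image consists of the bundles with $(1:0:0)\notin\beta_F$. Its fibres are the orbits of $O(n)$, acting by conjugation with stabilisers $\pm1$. For the bundle attached to $(A,B)$, the map (1.1) has matrix $\lambda-\mu A-tB$.*

**Theorem 2.2.** —

(i) (Le Potier [6]) *The restriction of $\beta$ to $U_n$ has finite fibres.*

(ii) (Strømme [12]; see [7, §10]) *The bundles whose curve contains a line form a subset of $U_n$ of dimension at most $3n-2$.*

Recall also that the curve of a sheaf singular at a point contains the line dual to that point. From now on we put $\mu=1$.

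### 2.2. The variety $Y_n$

For $n\ge1$, let $Y_n$ be the variety of triples $y=(a,b,\omega)$, where $a\in\mathbb C^n$ has distinct coordinates, $b\in\mathbb C^n$, and $\omega\in\Lambda^2\mathbb C^n$ is a skew matrix of rank at most 2. If $\omega\neq0$, its image is a plane $W_y$, and $Y_n$ is smooth of dimension $4n-3$ at $y$. Put
$$A=\operatorname{diag}(a),\qquad B_{ii}=b_i,\qquad B_{ij}=\frac{\omega_{ij}}{a_i-a_j}\quad(i\ne j),$$
so that $[A,B]=\omega$. We write
$$M_y=\lambda-A-tB,\qquad f_y=\det M_y,\qquad l_i=\lambda-a_i-b_it.$$
Then
$$f_y\equiv l_1\cdots l_n \pmod{t^2}.\tag{2.1}$$

Write $y\sim y'$ if $a=a'$, $b=b'$ and $\omega'=\sigma\omega\sigma$ for a diagonal matrix $\sigma$ with entries $\pm1$. In that case $f_y=f_{y'}$. Let $y^j\in Y_{n-1}$ be obtained from $y$ by deleting the index $j$. If the $j$-th row of $\omega$ is zero, then $f_y=l_jf_{y^j}$.

Let $Y_n^\circ$ be the open set where no row of $\omega$ is zero. This condition means exactly that $(A,B)\in X_n$. Theorem 2.1 gives a morphism $Y_n^\circ\to U_n$ with finite fibres. Its image consists of the bundles whose curve meets the line $t=0$ in $n$ distinct points other than $(1:0:0)$. Two points with the same $a$ give the same bundle if and only if they are equivalent.

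**Lemma 2.3.** — *The map $y\mapsto f_y$ has finite fibres on $Y_n$.*

*Proof.* By (2.1), $f_y$ determines the $l_i$ up to order. If $\omega\ne0$, delete its zero rows and apply Theorem 2.2 (i). ∎

For $y\in Y_n^\circ$, let $K_y$ be the kernel of the differential of $y\mapsto f_y$. By (2.1) its elements satisfy $\delta a=\delta b=0$, so $K_y$ is a subspace of $W_y\wedge\mathbb C^n$. Consider the constructible sets
$$\begin{aligned}
D_n&=\{(y,y')\in Y_n\times Y_n:\ a=a',\ f_y=f_{y'},\ y\not\sim y'\},\\
R_n&=\{y\in Y_n^\circ:\ K_y\ne0\},\\
R_n'&=\{y\in Y_n^\circ:\ K_y\cap(q\wedge\mathbb C^n)\neq0\ \text{ for all } q\in W_y\setminus0\}.
\end{aligned}$$
On $D_n$ we have $b=b'$. The set $R'_n$ is needed only for the induction.

**Theorem 2.4.** — *For $n\ge2$ we have $\dim D_n\le3n$, $\dim R_n\le3n$ and $\dim R_n'\le3n-1$.*

## 3. Removing an index

### 3.1. Limit sets

We use specialisation to the normal cone [4, Ch. 5] in the following form.

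**Lemma 3.1.** — *Let $T$ be a variety, $S\subset T\times\mathbb C^r$ an irreducible locally closed set, and $e=\pm1$. Consider the limits of sequences $(z_\nu,\epsilon_\nu^{e}p_\nu)$, where $(z_\nu,p_\nu)\in S$, $\epsilon_\nu\in\mathbb C^*$ and $\epsilon_\nu\to0$. If $e=1$, or if $\overline S$ meets $T\times0$, these limits form an algebraic set of dimension $\dim S$.*

*Proof.* The closure of $\{(z,\epsilon^ep,\epsilon):(z,p)\in S,\ \epsilon\ne0\}$ is irreducible of dimension $\dim S+1$. It is the same for the Zariski and the usual topology. The limit set is its hypersurface $\epsilon=0$, which is nonempty under either hypothesis. ∎

Put $m=n-1$. We write a point of $Y_n$ as $y=(z,x,p)$, where
$$z=y^n\in Y_m,\qquad x=(\alpha,\gamma)=(a_n,b_n),\qquad p=(\omega_{in})_{i\le m}.$$
Here $\alpha\ne a_i$ for $i\le m$, and $\omega_z\wedge p=0$. So $p\in W_z$ if $\omega_z\ne0$, and $p$ is arbitrary if $\omega_z=0$.

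For a constructible set $S\subset Y_n$, let $\lim S\subset Y_n$ be the set of limits of sequences $(z_\nu,x_\nu,p_\nu)$ such that
$$(z_\nu,x_\nu,\epsilon_\nu p_\nu)\in S,\qquad \epsilon_\nu\in\mathbb C^*,\quad\epsilon_\nu\to0.$$
Define $\lim D_n$ in the same way, with the same $\epsilon_\nu$ for $p$ and $p'$.

The action $(a,b,\omega)\mapsto(a,sb,s\omega)$ of $\mathbb C^*$ replaces $t$ by $st$ in $f_y$. If $S$ is stable under this action, every component of $\overline S$ contains a point with $\omega=0$. Lemma 3.1 then gives
$$\dim\lim S=\dim S.$$
This applies to $R_n$ and $R_n'$, and likewise to $D_n$.

### 3.2. The map $\rho$

Expanding the determinant along the last row and column gives
$$f_y=l_nf_z-t^2\,u^T\operatorname{adj}(M_z)\,u,\qquad u_i=\frac{p_i}{a_i-\alpha}.\tag{3.1}$$
Let $\rho_{z,x}:S^2\mathbb C^m\to\mathbb C[t]$ be the linear map which sends $p^2$ to the value of $u^T\operatorname{adj}(M_z)u$ at $\lambda=\alpha+\gamma t$. Then
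$$f_y|_{l_n=0}=-t^2\rho_{z,x}(p^2).\tag{3.2}$$

We need two special cases. If $\omega_z=0$, then
$$\frac{\rho_{z,x}(p^2)}{(l_1\cdots l_m)|_{l_n=0}}=\sum_i\frac{p_i^2}{(\alpha-a_i)^3(1+c_it)},\qquad c_i=\frac{\gamma-b_i}{\alpha-a_i}.\tag{3.3}$$
Note that the functions $1/(1+ct)$, $c\in\mathbb C$, are linearly independent.

For arbitrary $z$, substitute $t=s/\gamma$. The matrix $M_z|_{l_n=0}$ becomes $\alpha+s-A-(s/\gamma)B$. So $\rho_{z,x}(p^2)$ becomes a polynomial in $1/\gamma$, whose value at $\gamma=\infty$ is
$$\sum_i\frac{p_i^2}{(a_i-\alpha)^2}\prod_{j\ne i}(\alpha+s-a_j).\tag{3.4}$$
The $m$ products in (3.4) are linearly independent polynomials in $s$.

### 3.3. The rank of $\rho$

When $\omega_z\ne0$, let $k(z,x)$ be the dimension of the kernel of $\rho_{z,x}$ on the three-dimensional space $S^2W_z$.

**Lemma 3.2.** — *For $k=1,2,3$, the pairs $(z,x)$ with $\omega_z\neq0$ and $k(z,x)\ge k$ form a set of dimension at most $3m+2-k$.*

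*Proof.* Write $\omega_{ij}=\det(v_i,v_j)$ with $v_i\in\mathbb C^2$. A symmetric bilinear form $\xi$ on $\mathbb C^2$ defines an element $h_\xi=(\xi(v_i,v_j))$ of $S^2\mathbb C^m$. If $\omega_z\ne0$, the map $\xi\mapsto h_\xi$ is an isomorphism onto $S^2W_z$.

Fix $a$, $x$ and $\xi\ne0$. Let $S\subset\mathbb C^{3m}$ be the set of $(b,v)$ with $\rho_{z,x}(h_\xi)=0$. It is stable under $(b_i-\gamma,v_i)\mapsto(s^2(b_i-\gamma),sv_i)$, so all its components meet $v=0$. By Lemma 3.1, the limits of $(b_\nu,v_\nu/\epsilon_\nu)$, for $(b_\nu,v_\nu)\in S$, form a set of dimension $\dim S$. By (3.3), these limits satisfy
$$\sum_i\frac{\xi(v_i,v_i)}{(\alpha-a_i)^3(1+c_it)}=0.$$
Where the $c_i$ take exactly $r$ values, $b$ depends on $r$ parameters, and $v$ satisfies $r$ nonzero equations in disjoint sets of variables. Hence $\dim S\le2m$.

Letting $a$, $x$ and $[\xi]\in\mathbb P_2$ vary, we obtain a set of dimension at most $3m+4$. Over a pair $(z,x)$ as in the statement, $v$ depends on 3 parameters and $[\xi]$ on at least $k-1$. The bound follows. ∎

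**Definition 3.3.** — A point $(z,x,p)\in Y_n$ is *good* if $\omega_z\ne0$ and the following hold:

(a) $\rho_{z,x}$ is injective on $p\cdot W_z$ if $p\ne0$, and on $S^2W_z$ if $p=0$;

(b) for each zero row $j$ of $\omega_z$, we have $k(z^j,x_j)=0$, where $x_j=(a_j,b_j)$.

**Corollary 3.4.** — *The points of $Y_n$ which are not good form a set of dimension at most $3n-1=3m+2$.*

*Proof.* The locus $\omega_z=0$ has dimension $3m+2$. The locus $k(z,x)\ge2$ has dimension at most $3m+2$ by Lemma 3.2. If $k(z,x)=1$ and (a) fails, then $p$ is zero or divides the generator of the kernel. So $p$ lies on one of at most two lines, which gives dimension at most $(3m+1)+1$. If (b) fails, Lemma 3.2 shows that $z$ depends on at most $3(m-1)+1$ parameters, and $(x,p)$ adds 4. ∎

## 4. Rescaling the commutator

For $y=(a,b,\omega)$ and $\kappa\in\mathbb C$, put $\kappa y=(a,b,\kappa\omega)$. If $\phi$ is a polynomial in $\kappa$, let $\Delta\phi$ be the polynomial $(\phi(\kappa)-\phi(1))/(\kappa-1)$. Define
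$$E_n(\kappa)=\{y\in Y_n:\ \Delta f_{\kappa y}=0\}.$$
For $\kappa\ne1$ the condition is $f_{\kappa y}=f_y$. For $\kappa=1$ and $y\in Y_n^\circ$, it is $\omega\in K_y$.

**Proposition 4.1.** — *For $n\ge2$, we have $\dim E_n(\kappa)\le3n-2$ if $\kappa\ne-1$, and $\dim E_n(-1)\le3n-1$. Hence the pairs $(y,\kappa)$ with $y\in E_n(\kappa)$ form a set of dimension at most $3n-1$.*

*Proof.* We use induction on $n$. The set $E_n(\kappa)$ is stable under $\mathbb C^*$, so it suffices to bound $\lim E_n(\kappa)$. By (3.1) and (3.2), its points satisfy $z\in E_m(\kappa)$ and
$$\Delta\big(\kappa^2\rho_{\kappa z,x}(p^2)\big)=0.\tag{4.1}$$

The locus $\omega_z=0$ in $Y_n$ is irreducible of dimension $3n-1$. On it, (4.1) reads $(\kappa+1)\rho_{z,x}(p^2)=0$, a nontrivial equation if $\kappa\ne-1$. This settles that locus, and in particular the case $n=2$.

It remains to show that, when $\omega_z\ne0$, equation (4.1) does not hold for all $x$ and all $p\in W_z$. The pair $(x,p)$ then adds at most 3 parameters to $z$.

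Suppose that it does. Since $\gamma$ is arbitrary, $\Delta(\kappa^2u^T\operatorname{adj}(M_{\kappa z})u)$ vanishes identically in $\alpha,\lambda,t$. Dividing by $l_1\cdots l_m$, we obtain
$$(\kappa+1)\sum_i\frac{u_i^2}{l_i}+(\kappa^2+\kappa+1)\,t\sum_{i\ne j}\frac{B_{ij}u_iu_j}{l_il_j}\equiv0\pmod{t^2}.$$
If $\kappa\neq-1$, setting $t=0$ gives $p=0$ for all $p\in W_z$, which is absurd.

If $\kappa=-1$, take the coefficient of $t$, then its residue at $\lambda=a_i$, then the residue of the result at $\alpha=a_j$. This gives $B_{ij}p_ip_j=0$ for $i\ne j$. That is false when $\omega_{ij}\ne0$ and $p\in W_z$ is general. ∎

## 5. Limits of secants and tangents

### 5.1. Persistent subspaces

Let $z\in Y_m^\circ$, and let $K$ be a subspace of $K_z$. For $p\in W_z$ put
$$\widetilde K_p=\{(\delta\omega,\delta p)\in K\times\mathbb C^m:\ \delta\omega\wedge p+\omega_z\wedge\delta p=0\}.$$
Its elements are tangent vectors to $Y_n$ at $(z,x,p)$. Since $K\wedge p\subset\omega_z\wedge\mathbb C^m$, the spaces $\widetilde K_p$ form a vector bundle of rank $\dim K+2$ over $W_z$.

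We say that $K$ *persists at* $(x,p)$ if the differential of $(z,p)\mapsto\rho_{z,x}(p^2)$ is not injective on $\widetilde K_p$. This is a closed condition on $(x,p)$. It holds trivially for $p=0$.

**Lemma 5.1.** — *If $K$ persists on a four-dimensional set of pairs $(x,p)$, then $K\cap(q\wedge\mathbb C^m)\ne0$ for every $q\in W_z\setminus0$.*

*Proof.* The differential is then non-injective for all $(x,p)$. By continuity it is also non-injective at $\gamma=\infty$. By (3.4), every $\widetilde K_p$ thus contains a nonzero vector with $p_i\,\delta p_i=0$ for all $i$.

As $\omega_z$ has no zero row, a general $p\in W_z$ has no zero coordinate. For such $p$ we get $\delta p=0$, $\delta\omega\ne0$ and $\delta\omega\wedge p=0$. This is the assertion for general $q$, and the assertion is a closed condition on $q\ne0$. ∎

### 5.2. Passing to the limit

Let $(z,x,p)$ be a good point. Let $J$ be the set of zero rows of $\omega_z$, and $I$ its complement in $\{1,\dots,m\}$. Let $z_0\in Y^\circ_{m_0}$ be obtained from $z$ by deleting $J$. Consider a sequence
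$$y_\nu=(z_\nu,x_\nu,\epsilon_\nu p_\nu),\qquad(z_\nu,x_\nu,p_\nu)\to(z,x,p),\qquad0\neq\epsilon_\nu\to0.$$

**Proposition 5.2.** —

(i) *Suppose that either $y_\nu\in R_n$ for all $\nu$, or $(y_\nu,y'_\nu)\in D_n$ for points $y'_\nu=(z'_\nu,x_\nu,\epsilon_\nu p'_\nu)$ with $(z'_\nu,p'_\nu)\to(z,p)$. Then $z_0\in R_{m_0}$. If $J=\emptyset$, then $K_z$ persists at $(x,p)$.*

(ii) *Suppose that $y_\nu\in R'_n$ for all $\nu$. Then $z_0\in R'_{m_0}$. If $J=\emptyset$, then $K_z\cap(q\wedge\mathbb C^m)$ persists at $(x,p)$ for every $q\in W_z\setminus0$.*

*Proof.* We may assume that $\omega_{12}\ne0$ at $z$. On the open set $\omega_{12}\ne0$ of $Y_n$, there is a unique way to write $\omega_{ij}=\det(v_i,v_j)$ with $v_1=(1,0)$ and $v_2\in0\times\mathbb C^*$. Put $v_n=\epsilon w$, so that $p_i=\det(v_i,w)$. The map $w\mapsto p$ identifies $\mathbb C^2$ with $W_z$.

The determinant $f_y$ is even and of degree at most 2 in each $v_j$. It is therefore an affine function of each $v_j^2\in S^2\mathbb C^2$. Put
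$$\eta=\big((v_i)_{i\in I},\ (v_j^2)_{j\in J},\ w^2\big).$$
We can write
$$f_{(z,x,\epsilon p)}=\Phi(a,b,\epsilon,\eta),\qquad\rho_{z,x}(p^2)=\Psi(a,b,\eta),$$
where $\Phi$ and $\Psi$ are regular, and affine in each factor $S^2\mathbb C^2$. We have $\Phi|_{\epsilon=0}=l_nf_z$ and $\Phi|_{l_n=0}=-t^2\epsilon^2\Psi$.

We now attach a unit vector in the space of the $\eta$ to each term of the sequence.

* If $y_\nu\in R_n$, choose a nonzero vector of $K_{y_\nu}$. No $v_j$ vanishes at $y_\nu$, so this vector gives a nonzero variation of $\eta$. That variation is killed by $d_\eta\Phi$ and $d_\eta\Psi$. We normalise it.
* If $(y_\nu,y'_\nu)\in D_n$, then $\eta_\nu\ne\eta'_\nu$, because $y_\nu\not\sim y'_\nu$. These two points have the same limit, and $\Phi$ and $\Psi$ take the same values at them. We take $(\eta'_\nu-\eta_\nu)/\|\eta'_\nu-\eta_\nu\|$.

In both cases a subsequence converges to a nonzero vector
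$$\delta=(\delta v,\ (h_j)_{j\in J},\ h),$$
which is killed by $d_\eta f_z$ and $d_\eta\Psi$ at the limit point. If $w\ne0$, the cone of squares is smooth at $w^2$, so $h=2w\,\delta w$ for some $\delta w$.

Let $j\in J$. By (3.2), applied to $z$ and the index $j$, the restriction of $f_z$ to $l_j=0$ is linear in $v_j^2$. Since $v_j=0$ at the limit point, its derivative along $\delta$ is $-t^2\rho_{z^j,x_j}(h_j)$. Condition (b) gives $h_j=0$.

On the subspace where $v_j^2=0$ for all $j\in J$, we have $f_z=f_{z_0}\prod_{j\in J}l_j$. Hence $\delta v$ defines a vector of $K_{z_0}$. If it were zero, the equation $d_\eta\Psi(\delta)=0$ would read $\rho_{z,x}(h)=0$, and (a) would give $\delta=0$. So $z_0\in R_{m_0}$.

If $J=\emptyset$ and $p\ne0$, the vector $(\delta v,\delta w)$ shows that $K_z$ persists. This proves (i).

For (ii), write $q\in W_{z_0}\setminus0$ as $q_i=\det(v_i,w')$, $i\in I$. With $w'$ fixed, the same formula for $1\le i\le n$ defines a nonzero vector $q_\nu\in W_{y_\nu}$. Repeat the argument with vectors chosen in $K_{y_\nu}\cap(q_\nu\wedge\mathbb C^n)$. The relation $\delta\omega\wedge q_\nu=0$, restricted to the indices of $I$, is linear in $\delta v$ and passes to the limit. The vector of $K_{z_0}$ obtained above therefore lies in $q\wedge\mathbb C^{m_0}$. ∎

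## 6. The induction

We prove Theorem 2.4. For $n=2$ we have $f_y=l_1l_2-t^2B_{12}^2$, and the three sets are empty. Let $n\ge3$, and assume the theorem for all smaller values.

### 6.1. The ramification loci

By Corollary 3.4, it suffices to bound the sets of good points of $\lim R_n$ and $\lim R'_n$.

The good points which satisfy the conclusion of Proposition 5.2 (i) are of three kinds.

* If $J\ne\emptyset$, then $z$ depends on at most $3m_0+2(m-m_0)\le3m-1$ parameters, and $(x,p)$ on at most 4.
* If $z\in R'_m$, the same two bounds hold.
* If $z\in R_m\setminus R_m'$, then $z$ depends on at most $3m$ parameters, and $(x,p)$ on at most 3 by Lemma 5.1.

These points therefore form a set of dimension at most $3n$. Hence $\dim R_n\le3n$.

Now take a good point of $\lim R'_n$ and apply Proposition 5.2 (ii). If $J\ne\emptyset$, then $z$ depends on at most $3m_0-1+2(m-m_0)\le3m-2$ parameters. The same bound holds if $z\in E_m(1)$, by Proposition 4.1. These two cases contribute at most $3m+2$.

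Otherwise $z\in R_m'$ and $\omega_z\notin K_z$. Let $q,q'$ be a basis of $W_z$, and put $K=K_z\cap(q\wedge\mathbb C^m)$. Since
$$(q\wedge\mathbb C^m)\cap(q'\wedge\mathbb C^m)=\mathbb C\,\omega_z,$$
we have $K\cap(q'\wedge\mathbb C^m)=0$. By Lemma 5.1, $(x,p)$ depends on at most 3 parameters. This case contributes at most $(3m-1)+3$. Hence $\dim R'_n\le3n-1$.

### 6.2. The double locus

By (3.1) and (3.2), a point $(z,z',x,p,p')$ of $\lim D_n$ satisfies $f_z=f_{z'}$ and
$$\rho_{z,x}(p^2)=\rho_{z',x}(p'^2).\tag{6.1}$$
By Lemma 2.3, each of $z,z'$ determines the other up to finitely many choices. We distinguish four cases.

*Case 1: one of $\omega_z,\omega_{z'}$ is zero.* Say $\omega_z=0$. Where the numbers $c_i$ of (3.3) take exactly $r$ values, $(z,x)$ depends on $m+2+r$ parameters. The vector $p'$ depends on at most $m$. Once these data are fixed, (6.1) imposes on $p$ a system of $r$ nonconstant equations in disjoint sets of variables. The total is at most
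$$(m+2+r)+m+(m-r)=3n-1.$$

In the remaining cases $\omega_z$ and $\omega_{z'}$ are nonzero. Put $k=\max(k(z,x),k(z',x))$. Let $\Gamma_x\subset W_z\times W_{z'}$ be the cone of solutions of (6.1).

*Case 2: $k\ge1$.* By Lemma 3.2, $(z,z',x)$ depends on at most $3m+2-k$ parameters. It suffices to check that $\dim\Gamma_x\le k+1$. This is clear for $k=3$. For $k=2$, equation (6.1) is nontrivial.

For $k=1$, each side of (6.1) is a quadratic map on a plane which induces a nonconstant map on the projective line. Its fibres over nonzero points are finite, and its fibre over 0 has dimension at most 1. So $\dim\Gamma_x\le2$.

*Case 3: $k=0$ and $z\not\sim z'$.* Then $(z,z')\in D_m$. Also $p$ determines $p'$ up to sign, so the fibre over $(z,z')$ has dimension at most 4. The fibres of dimension at most 3 contribute at most $3m+3$.

Suppose that the fibre has dimension 4. Then $\dim\Gamma_x\ge2$ for general $x$. By semicontinuity for projective fibres, the same holds at $\gamma=\infty$. By (3.4), the cone there is
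$$\{(p,p')\in W_z\times W_{z'}:\ p_i^2=p_i'^2\text{ for all }i\}.$$
This is the finite union of the subspaces $p'=\sigma p$, where $\sigma$ runs through the diagonal sign matrices. Hence $W_{z'}=\sigma W_z$ for some $\sigma$. It follows that $z'\sim\kappa z$ for some $\kappa\ne1$, and so $z\in E_m(\kappa)$. By Proposition 4.1, such pairs $(z,z')$ depend on at most $3m-1$ parameters. They contribute at most $3m+3$.

*Case 4: $k=0$ and $z\sim z'$.* Take a sequence $(y_\nu,y_\nu')$ in $D_n$ defining the point. After applying a fixed sign matrix to the $y'_\nu$, we may assume $z'=z$. Then $p'=\pm p$, and changing the sign of the last index if necessary gives $p'=p$. Now $(z,x,p)$ either is not good, or satisfies the conclusion of Proposition 5.2 (i). By Corollary 3.4 and §6.1, this case contributes at most $3n$.

Thus $\dim D_n\le3n$, and Theorem 2.4 is proved. ∎

## 7. Bundles whose curve of jumping lines is not reduced

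**Proposition 7.1.** — *The bundles $F\in U_n$ with $\beta_F$ non-reduced form a set of dimension at most $3n-3$.*

### 7.1. Fixing the matrix $A$

Let $\mathcal T\subset X_n$ be the constructible set of pairs with the following two properties.

* The matrix $A$ has a multiple eigenvalue.
* Near $t=0$, the distinct eigenvalues of $A+tB$ are holomorphic functions $\lambda_j(t)$ with distinct values at $0$, and their algebraic and geometric multiplicities are constant.

A bundle with non-reduced curve gives such a pair for a general choice of coordinates. The locus in Proposition 7.1 is stable under $PGL(3)$, so the image of $\mathcal T$ is dense in it.

Fix $A$. In this section $a_1,\dots,a_m$ denote its simple eigenvalues, and $s\ge1$ is the number of its multiple eigenvalues. There is an orthogonal decomposition
$$\mathbb C^n=H_1\oplus\dots\oplus H_s\oplus\mathbb C^m,$$
where the $H_j$ are the generalised eigenspaces of dimension $n_j\ge2$, and $A$ is diagonal on $\mathbb C^m$.

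Let $Z^+$ and $Z^-$ be the spaces of symmetric and of skew matrices commuting with $A$. The two maps induced by $\operatorname{ad}A$ between symmetric and skew matrices are transposes of each other up to sign. Hence $\dim Z^+-\dim Z^-=n$. Put
$$\mathcal T_A=\{(B,p,q):\ (A,B)\in\mathcal T,\ [A,B]=pq^T-qp^T\}.$$
We shall prove that
$$\dim\mathcal T_A\le\dim Z^++2n-m-s.\tag{7.1}$$

This implies the proposition. Similar complex symmetric matrices are orthogonally similar, so the class of $A$ depends on $m+s$ parameters. Its stabiliser in $O(n)$ has dimension $\dim Z^-$, and $(p,q)$ depends on 3 parameters when $B$ is fixed. By Theorem 2.1, the bundles in question therefore depend on at most
$$(m+s)+(\dim Z^++2n-m-s)-\dim Z^--3=3n-3$$
parameters.

The off-diagonal blocks of $B$ are determined by $p$ and $q$. So a point of $\mathcal T_A$ is determined by its components $(B_j,p^{(j)},q^{(j)})$ on the $H_j$, together with $b_i=B_{ii}$ and $v_i=(p_i,q_i)$ at the simple eigenvalues. Let $Z_j^+$ be the analogue of $Z^+$ for $H_j$, so that $\dim Z^+=m+\sum\dim Z^+_j$. Inequality (7.1) follows from the next two lemmas.

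**Lemma 7.2.** — *The triple $(B_j,p^{(j)},q^{(j)})$ depends on at most $\dim Z_j^++2n_j-1$ parameters.*

**Lemma 7.3.** — *When these $s$ triples are fixed, $(b,v)$ depends on at most $2m$ parameters.*

### 7.2. Proof of Lemma 7.2

Let $N$ be the nilpotent part of $A$ on $H_j$. Choose a polynomial $\phi$ such that $\phi'(A)$ is $N$ on $H_j$ and zero on the other summands. Then $\phi'$ vanishes at every eigenvalue of $A$. Differentiating $\operatorname{tr}\phi(A+tB)$ at $t=0$, and using that the eigenvalues are holomorphic, we find $\operatorname{tr}(NB_j)=0$.

Let $L$ be the space of symmetric matrices on $H_j$ satisfying this equation. We have $B_j\in L$ and $[N,B_j]=p^{(j)}\wedge q^{(j)}$.

If $[N,L]$ is a proper subspace of the skew matrices, then $(p^{(j)},q^{(j)})$ satisfies a nonzero equation, and it determines $B_j$ modulo $Z_j^+$. Otherwise $N\ne0$, because $n_j\ge2$. Then $L$ is a hyperplane, and the kernel of $\operatorname{ad}N$ on $L$ has dimension $\dim Z_j^+-1$. The bound holds in both cases. ∎

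### 7.3. Proof of Lemma 7.3

Let $V$ be the set of possible $(b,v)$, which we assume nonempty. Subtracting a scalar from $A$, we may suppose that the eigenvalue on $H_1$ is 0.

Put $G=\ker A$, and let $g$ be the restriction to $G$ of the standard bilinear form. Choose a complement $G'$ of $G$ which is the sum of a complement in $H_1$ and of the other summands. We view symmetric matrices as bilinear forms. The form $A$ is then nondegenerate on $G'$.

The form $\lambda_1(t)-A-tB$ has corank $\dim G$, so its Schur complement with respect to $G'$ vanishes. To first order in $t$, this gives
$$B|_{G\times G}=b_0\,g,\qquad b_0=\lambda_1'(0)=\operatorname{tr}(B_1)/n_1.\tag{7.2}$$
The form $[A,B]$ vanishes on $G\times G$. We can therefore write
$$(p^T\psi,\ q^T\psi)=w(\psi)\,v_0\qquad(\psi\in G),$$
with $v_0\in\mathbb C^2\setminus0$ and $w$ a linear form on $G$. Both can be chosen in terms of the fixed data alone.

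*The quadratic form $w^2$ is not a multiple of $g$.* Suppose that it is. For $\psi\in\ker w$ we have $[A,B]\psi=0$, so $B\psi\in G$. If $w=0$, this shows that $\ker w$ is stable under $B$. If $w\ne0$, then $\ker w$ is the radical of $g$, and it is stable under $B$ by (7.2). As $A$ and $B$ have no common eigenvector, $\ker w=0$. So $G$ is a line on which $g\ne0$, and
$$G\cap\operatorname{im}A=G\cap G^\perp=0.$$
Then 0 is a simple eigenvalue, a contradiction.

By Lemma 3.1 with $e=1$, it now suffices to bound the set of limits
$$(c,v)=\lim(\epsilon_\nu b_\nu,v_\nu),\qquad(b_\nu,v_\nu)\in V.$$
Write the corresponding matrices as $B_\nu=B'_\nu+C_\nu/\epsilon_\nu$, where $C_\nu$ is $\operatorname{diag}(\epsilon_\nu b_\nu)$ on $\mathbb C^m$ and zero on the $H_j$. The sequences $B'_\nu$ and $C_\nu$ have limits $B'$ and $C$. Put $t=\epsilon_\nu\tau$, so that
$$A+tB_\nu=(A+\tau C_\nu)+tB'_\nu.$$

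For $\tau$ in a fixed small disc and $\nu$ large, this matrix is close to $A$. The mean of the $n_1$ eigenvalues near 0 is a holomorphic function on a neighbourhood of $A$. Call its value $\bar\lambda_\nu(\tau)$. At $A+\tau C_\nu$ this mean is zero, and the spectral projector is the orthogonal projector onto $H_1$. Taylor's formula gives
$$\bar\lambda_\nu(\tau)=b_0t+O(\epsilon_\nu^2).$$

The form $M_\nu=\bar\lambda_\nu-A-tB_\nu$ has corank at least $\dim G$ for $\tau$ near 0. By analytic continuation this holds on the whole disc. Using (7.2), the vanishing of the Schur complement reads
$$(\bar\lambda_\nu-b_0t)\,g=\Theta_\nu^T\,(M_\nu|_{G'\times G'})^{-1}\,\Theta_\nu,$$
where
$$\Theta_\nu=t\,(b_0-B_\nu')|_{G'\times G}+O(\epsilon_\nu^2).$$

Fix $\tau\ne0$, divide by $t^2$ and let $\nu\to\infty$. The form $M_\nu|_{G'\times G'}$ tends to the restriction of $-(A+\tau C)$. We find that
$$\Gamma(\psi)+\sum_{i=1}^m\frac{(B'\psi)_i^2}{a_i+\tau c_i}$$
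is a multiple of $g$, where $\Gamma$ is a quadratic form on $G$ independent of $\tau$. For $\psi\in G$ we have
$$a_i(B'\psi)_i=([A,B']\psi)_i=\det(v_i,v_0)\,w(\psi).$$
Since $w^2\notin\mathbb Cg$, the function
$$\sum_{i=1}^m\frac{\det(v_i,v_0)^2}{a_i^2\,(a_i+\tau c_i)}$$
is independent of $\tau$.

Where the $c_i/a_i$ take exactly $r$ nonzero values, $c$ depends on $r$ parameters. The vanishing of the $r$ residues imposes on $v$ a system of $r$ nonzero equations in disjoint sets of variables. Hence $\dim V\le2m$. This proves Lemma 7.3 and Proposition 7.1. ∎

## 8. End of the proof

### 8.1. Proof of Theorem 1.1 and Corollary 1.3

Let $Z$ be an irreducible component of $N_n$. It is stable under $PGL(3)$. If the curve of its general member is non-reduced or contains a line, then $\dim Z\le3n-2$ by Proposition 7.1 and Theorem 2.2 (ii).

Otherwise the general $F\in Z$ comes from a point $y\in Y_n^\circ$, and its fibre under $\beta$ lies in $U_n$. If this fibre contains another bundle, that bundle comes from a point $y'$ with $(y,y')\in D_n$. If $d_F\beta$ is not injective, then $y\in R_n$, because $Y_n^\circ$ and $U_n$ are smooth of the same dimension. Theorem 2.4 gives $\dim Z\le3n$.

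Corollary 1.3 follows, since a subvariety as in its statement meets $U_n\setminus N_n$. ∎

### 8.2. Many stable bundles with the same curve

We prove Theorem 1.2. Let $P=\prod_{i=1}^n(\lambda-a_i)$, and let $Q$ be a polynomial of degree $n-2$ such that $PQ$ has simple roots. For each index $j$, Lagrange interpolation gives
$$Q=\sum_{i\ne j}c_{ij}\prod_{k\ne i,j}(\lambda-a_k),\qquad c_{ij}\ne0.$$
Let $A=\operatorname{diag}(a)$. Let $B^{(j)}$ be the symmetric matrix with entries $\sqrt{c_{ij}}$ in positions $(i,j)$ and $(j,i)$ for $i\ne j$, and zeros elsewhere.

The commutator $[A,B^{(j)}]$ has rank 2 and no zero row, so it defines a point $y_j\in Y_n^\circ$. By (3.1),
$$f_{y_j}=P(\lambda)-t^2Q(\lambda)\qquad\text{for every }j.$$
The matrices $B^{(j)}$ have different supports. The $y_j$ are therefore pairwise inequivalent, and they define $n$ distinct stable bundles.

The curve $P=t^2Q$ is integral and birational to $\zeta^2=PQ$. It has geometric genus $n-2\ge2$, so it has finitely many automorphisms. These curves depend on $2n-1$ parameters, and each is invariant under the involution $t\mapsto-t$. The conjugates of this involution in $PGL(3)$ form a variety of dimension 4. Taking translates, we obtain a family of pairs (curve, involution) of dimension $2n+3$, whose projection to $\mathcal C_n$ has finite fibres. This proves the first assertion.

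In particular, the complement of the diagonal in $U_n\times_{\mathcal C_n}U_n$ is nonempty. As $\mathcal C_n$ is smooth, each of its components has dimension at least
$$2(4n-3)-\tfrac12n(n+3).$$
This number is 12 for $n=4$ and 14 for $n=5$. The first projection maps these components into $N_n$ with finite fibres. Together with Theorem 1.1, this proves the last assertion. ∎

### 8.3. Proof of Corollary 1.4

The singular locus of $\beta(M_n)$ is contained in $\beta(N_n)\cup\beta(M_n\setminus U_n)$. For $n\ge5$ this set has dimension at most $\max(3n,4n-5)=4n-5$, so it has codimension at least 2.

The morphism $M_n\to\beta(M_n)$ is proper and birational. Its fibres over the curves of Theorem 1.2 are finite and have more than one point. By Zariski's main theorem, $\beta(M_n)$ is not normal. Serre's criterion then shows that it is not Cohen–Macaulay. ∎
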